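\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\baselineskip=15pt

\title[The Suita Equality for Convex Domains]
{The Suita Equality for Convex Domains\\
and the Polar Kobayashi Indicatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one variable the Suita conjecture compares the curvature of the
capacity metric with its area form, and for convex domains the two
are equal. We extend this equality to convex domains in $\C^n$: the
top Segre form of the Kobayashi metric is a constant multiple of
the volume of its polar indicatrix. This gives an explicit
holomorphic reproducing kernel on every convex domain without
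complex lines, two-sided bounds for the Bergman kernel, and
integrated versions of the complex Mahler conjecture with the
optimal constant.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Omega$ be a bounded domain in $\C$ with Bergman kernel
$K_\Omega$ (on the diagonal) and logarithmic capacity $c_\Omega$.
Suita \cite{S} proved that
\begin{equation}\label{formula}
\pi K_\Omega=\frac{\partial^2}{\partial z\partial\bar z}\log c_\Omega
\end{equation}
and conjectured that
\begin{equation}\label{suita}
\pi K_\Omega\geq c_\Omega^2,
\end{equation}
which was shown in \cite{B1}. By \eqref{formula} this is a bound
for the curvature of the metric $c_\Omega|dz|$. It is an equality
for simply connected domains.

B\l ocki and Zwonek \cite{BZ1}, building on \cite{B2}, generalized
\eqref{suita} to pseudoconvex domains in $\C^n$:
\begin{equation}\label{bz}
K_\Omega(z)\geq\frac 1{\lambda(I_\Omega(z))}.
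\end{equation}
Here $\lambda$ is the Lebesgue measure and $I_\Omega(z)$ is the
indicatrix of the Azukawa metric. They also found that the equality
is lost in higher dimensions. For convex $\Omega$ the product
$K_\Omega\lambda(I_\Omega)$ is at most $4^n$, but it can exceed 1.
We show that an equality does hold for all convex domains, provided
that one reads the left-hand side of \eqref{suita} as a curvature
and the right-hand side as the volume of the polar indicatrix.

From now on, except in Proposition \ref{nonpsh}, $\Omega$ is a
convex domain in $\C^n$ containing no complex line. By Lempert's
theorem \cite{L1} its Azukawa, Carath\'eodory and Kobayashi metrics
coincide. Thus, with $\Delta$ the unit disk,
 $$I_\Omega(z)=\{\varphi'(0):\varphi\in\mathcal O(\Delta,\Omega),\
   \varphi(0)=z\}$$
is the closed unit ball of the Kobayashi metric $\kappa(z,\cdot)$.
Write $\la X,s\ra=\sum X_js_j$. The dual metric and the polar
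indicatrix are
 $$h(z,s)=\max_{X\in I_\Omega(z)}|\la X,s\ra|,\qquad
   I^\circ_\Omega(z)=\{s\in\C^n:h(z,s)\leq 1\}.$$
We set
 $$H_\Omega(z)=\frac{(2n)!}{\pi^{2n}}\,\lambda(I^\circ_\Omega(z))
   =\frac 1{\pi^{2n}}\int_{\C^n}e^{-h(z,s)}d\lambda(s).$$
Up to a constant, $H_\Omega\,d\lambda$ is the Holmes-Thompson
volume of $\kappa$. We use $d^c=\frac i{2\pi}(\bar\partial-\partial)$
and denote by $p:\Omega\times\C^n\to\Omega$ the projection.

Our main result requires no regularity of the boundary.

\begin{thm}\label{main}
As measures on $\Omega$,
\begin{equation}\label{eq}
p_*(dd^c\log^+\kappa)^{2n}=H_\Omega\,d\lambda.
\end{equation}
\end{thm}

For $n=1$ the two sides of \eqref{eq} are $2K_\Omega\,d\lambda$ and
$\frac 2\pi c_\Omega^2\,d\lambda$. In general the left-hand side is
the top Segre form of the Finsler metric $\kappa$, and it involves
second derivatives of $\kappa$ in $z$. The right-hand side depends
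only on the indicatrix at one point. The closest statement known to
us concerns the Teichm\"uller metric: the Masur-Veech volume of the
principal stratum is a top Segre number \cite{CMS}.

One could hope that \eqref{eq} becomes an inequality for the
Azukawa metric $A_\Omega$ of a pseudoconvex domain. However, the
plurisubharmonicity needed to define the left-hand side can fail.
It is asserted in the last section of the preprint \cite{BZ2}, but
we have the following counterexample, which does not affect
\cite{BZ1}.

\begin{prop}\label{nonpsh}
For the bounded hyperconvex domain
 $$\Omega=\{z\in\C^2:|z_1|<11,\ |z_2|^2(1+|z_1|^2)<1\}$$
the function $\log A_\Omega$ is not plurisubharmonic on
$\Omega\times\C^2$.
\end{prop}

The proof of Theorem \ref{main} also produces a reproducing kernel.
The function $h$ is concave in $z$, so
$h_z=(\partial h/\partial z_1,\dots,\partial h/\partial z_n)$ exists
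almost everywhere. For $0<\tau\leq 1$, $w\in\Omega$ and almost
every $z\in\Omega$ define
 $$B_\tau(w,z)=\frac{\tau^n}{\pi^{2n}}\int_{\C^n}
   \exp\big(-h(z,s)-2\tau\la w-z,h_z(z,s)\ra\big)\,d\lambda(s).$$

\begin{thm}\label{rep}
The kernel $B_\tau$ is holomorphic in $w$ and satisfies
\begin{equation}\label{size}
|B_\tau(w,z)|\leq\tau^nH_\Omega\big(z+\tau(w-z)\big).
\end{equation}
For every integrable $f\in\mathcal O(\Omega)$ and $w\in\Omega$,
\begin{equation}\label{repr}
f(w)=\int_\Omega B_\tau(w,z)f(z)\,d\lambda(z).
\end{equation}
\end{thm}

For the polydisk $h=\sum|s_j|(1-|z_j|^2)$, and $B_{1/2}$ is exactly
the Bergman kernel. On an arbitrary $\Omega$ we get the following
comparison. In view of Theorem \ref{main}, it says that Suita's
formula \eqref{formula} holds for convex domains up to a factor
smaller than $4^n$.

\begin{thm}\label{two}
We have
 $$K_\Omega\leq H_\Omega\leq\binom{2n}n\frac 1{\lambda(I_\Omega)}
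   \leq\binom{2n}nK_\Omega.$$
The last two inequalities are equalities for the ball.
\end{thm}

In particular the defect $K_\Omega\lambda(I_\Omega)$ in \eqref{bz}
is at most $(2n)!\,\pi^{-2n}$ times the volume product
$\lambda(I_\Omega)\lambda(I^\circ_\Omega)$. The first inequality is
not sharp, since $H_\Omega=2K_\Omega$ for $n=1$.

Lower bounds for the Bergman kernel have been tied to volume
products since Nazarov's work \cite{N}, see also \cite{B2}. For
indicatrices the relevant problem is the complex counterpart of
Mahler's conjecture, with the polydisk in place of the cube.

\begin{conj}\label{mahler}
If $I$ is the unit ball of a complex norm on $\C^n$ then
 $$\lambda(I)\lambda(I^\circ)\geq\frac{(2\pi^2)^n}{(2n)!}.$$
Equivalently, $H_\Omega\geq 2^n/\lambda(I_\Omega)$ for every
$\Omega$.
\end{conj}

Results on real symmetric bodies give smaller constants than
$2\pi^2=19.7\dots$ Kuperberg's theorem \cite{Ku} gives $\pi^2$, and
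the recent solution \cite{O} of the real conjecture gives 16. We do
not prove Conjecture \ref{mahler}. We prove two integrated versions
of it with the constant $2\pi^2$.

\begin{thm}\label{growth}
Assume that $\Omega$ is bounded. For $w\in\Omega$ and $0<r<1$ set
$\Omega_r=w+r(\Omega-w)$. Then
\begin{equation}\label{gr}
\int_{\Omega_r}H_\Omega\,d\lambda\geq\frac{r^{2n}}{(1-r)^n}.
\end{equation}
If $\Omega$ is balanced with respect to $w$, so that $\Omega_r$ is
a Kobayashi ball, then
\begin{equation}\label{mean}
\int_{\Omega_r}H_\Omega\,d\lambda
  \geq(1+r)^n\int_{\Omega_r}K_\Omega\,d\lambda
  \geq(1+r)^n\int_{\Omega_r}\frac{d\lambda}{\lambda(I_\Omega)}.
\end{equation}
\end{thm}

For the polydisk with center $w$ the ratio of the two sides of
\eqref{gr} is $(2/(1+r))^n$. Hence the polydisk has the slowest
volume growth as $r\to 1$ among all bounded convex domains. In this
limit \eqref{mean} has the constant of Conjecture \ref{mahler},
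while $r\to 0$ gives Kuperberg's constant. A similar interpolation
for the real Funk metric was proposed in \cite{FVW}.

For tubes over cones no limit is needed.

\begin{thm}\label{cone}
Let $\Omega=C+i\R^n$, where $C\subset\R^n$ is an open convex cone
containing no line. Then for every $v\in C$
 $$\int_{v+C}H_\Omega(x)\,dx\geq 2^n\int_{v+C}K_\Omega(x)\,dx
   \geq 2^n\int_{v+C}\frac{dx}{\lambda(I_\Omega(x))},$$
with equalities if $C$ is simplicial.
\end{thm}

The volume product of the indicatrix is a biholomorphic invariant.
Theorems \ref{growth} and \ref{cone} therefore imply Conjecture
\ref{mahler} for the indicatrices of bounded symmetric domains and
of tubes over homogeneous cones.

The key point in the proofs is that Lempert's geodesics and their
dual maps give a family of 2-forms of low rank which is quadratic
in the disk variable. This mechanism comes from the twistor
description of hyperk\"ahler metrics \cite{HKLR}. Gates and Kuzenko
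used it on cotangent bundles, see \cite{Kz}. The algebraic step is
a pointwise form of Fujiki's relation \cite{F}. The exponential
form of $B_\tau$ follows the weighted formulas of \cite{BA}.
Estimating a volume product by the period of a holomorphic form is
Berndtsson's version \cite{Be} of Kuperberg's argument.

Section \ref{s1} contains the proofs of Theorem \ref{main} and
Proposition \ref{nonpsh}. Theorems \ref{rep} and \ref{two} are
proved in Section \ref{s2}, and Theorems \ref{growth} and
\ref{cone} in Section \ref{s3}.

\section{Monge-Amp\`ere Measure of the Kobayashi Metric\label{s1}}

Since $\mathcal O(\Delta,\Omega)$ is convex, so is the set of all
pairs $(\varphi(0),\varphi'(0))$. It follows that $h$ is concave in
$z$ and that
 $$D=\{(z,X)\in\Omega\times\C^n:\kappa(z,X)<1\}$$
is convex. As $\kappa$ is also the Carath\'eodory metric, it is
continuous and $\log\kappa$ is plurisubharmonic. Therefore
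 $$\mu=(dd^c\log^+\kappa)^{2n}$$
is a well defined positive measure \cite{BT}.

We say that $\Omega$ is {\it regular} if it is bounded and strongly
convex with $C^\infty$ boundary. Every $\Omega$ is an increasing
union of regular domains $\Omega^j\Subset\Omega$. Replacing a disk
$\varphi(\zeta)$ by $\varphi(t\zeta)$ with $t<1$, we see that the
corresponding metrics satisfy $\kappa^j\downarrow\kappa$ and
$h^j\uparrow h$.

Let $\Omega$ be regular with defining function $\rho$. We will use
the following results of Lempert \cite{L1,L2}.

\begin{enumerate}
\item[(i)] $\kappa$ is smooth for $X\neq 0$. In particular
$\Sigma=\{\kappa=1\}$ is a smooth real hypersurface in
$\Omega\times\C^n$.
\item[(ii)] For $(z,X)\in\Sigma$ there is a unique
$\varphi\in\mathcal O(\Delta,\Omega)$ with $\varphi(0)=z$ and
$\varphi'(0)=X$. It is smooth on $\bar\Delta$ and maps
$\partial\Delta$ to $\partial\Omega$.
\item[(iii)] There is a unique $\psi\in\mathcal O(\Delta,\C^n)$,
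smooth on $\bar\Delta$, such that $\la\varphi',\psi\ra\equiv 1$
and, for $|\zeta|=1$, the vector $\bar\zeta\psi(\zeta)$ is a
positive multiple of $\rho_z(\varphi(\zeta))$.
\item[(iv)] $\varphi(\zeta)$ and $\psi(\zeta)$ are smooth functions
of $(z,X,\zeta)\in\Sigma\times\bar\Delta$.
\end{enumerate}

On $\Sigma$ set
 $$\eta=2\kappa_z,\qquad\xi=2\kappa_X.$$
By homogeneity $\la X,\xi\ra=1$. The next result says that the
Legendre transform takes $\mu$ to the Lebesgue measure.

\begin{prop}\label{key}
If $\Omega$ is regular then for every Borel function $g\geq 0$ on
$\Omega\times\C^n$
\begin{equation}\label{push}
\int_\Sigma\int_0^\infty g(z,r\xi)\frac{r^{2n-1}}{(2n-1)!}\,dr\,d\mu
  =\frac 1{\pi^{2n}}\int_{\Omega\times\C^n}g\,d\lambda.
\end{equation}
\end{prop}

\begin{proof}
For $\zeta\in\bar\Delta$ consider the complex 1-form on $\Sigma$
 $$\theta_\zeta=\sum_{j=1}^n\psi_j(\zeta)\,d\varphi_j(\zeta),$$
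where $d$ acts in the variables $(z,X)$. Its value on a fixed
tangent vector is holomorphic in $\zeta\in\Delta$ and continuous on
$\bar\Delta$. The first two Taylor coefficients are
 $$\alpha=\sum_j\psi_j(0)\,dz_j,\qquad
   \beta=\sum_j\big(\psi_j'(0)\,dz_j+\psi_j(0)\,dX_j\big).$$
If $|\zeta|=1$ then $\rho(\varphi(\zeta))$ vanishes identically on
$\Sigma$. Differentiating this and using (iii) we get
$\re(\bar\zeta\theta_\zeta)=0$. Comparing Fourier coefficients
gives
\begin{equation}\label{quad}
\theta_\zeta=\alpha+\zeta\beta-\zeta^2\bar\alpha,\qquad\re\beta=0.
\end{equation}
The second equality means that $(\psi'(0),\psi(0))$ is a real
multiple of $(\eta,\xi)$. Since $\la X,\psi(0)\ra=1=\la X,\xi\ra$,
the two vectors are equal. Thus on $\Sigma$
\begin{equation}\label{ab}
\alpha=\sum_j\xi_j\,dz_j,\qquad
\beta=2\partial\kappa=2\pi i\,d^c\log\kappa.
\end{equation}

On the $4n$-dimensional manifold $M=\Sigma\times(0,\infty)$, with
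last coordinate $r$, set $a=d(r\alpha)$ and $b=d(r\beta)$. By
\eqref{quad}
 $$a+\zeta b-\zeta^2\bar a
   =\sum_{j=1}^nd\big(r\psi_j(\zeta)\big)\wedge d\varphi_j(\zeta).$$
This is a sum of $n$ decomposable 2-forms, so
\begin{equation}\label{null}
(a+\zeta b-\zeta^2\bar a)^{n+1}=0.
\end{equation}
Being polynomial in $\zeta$, this identity holds for all
$\zeta\in\C$.

Fix a point of $M$ and consider
 $$P(t)=(t_0a+t_1b+t_2\bar a)^{2n},\qquad t\in\C^3.$$
This is a homogeneous polynomial of degree $2n$ with values in the
line of top degree forms. Each of its partial derivatives of order
less than $n$ contains the factor $(t_0a+t_1b+t_2\bar a)^{n+1}$.
The multiples of the vectors $(1,\zeta,-\zeta^2)$ are dense in the
zero set of the irreducible polynomial $Q=t_1^2+t_0t_2$. By
\eqref{null}, $P$ vanishes to order at least $n$ on this set, and
hence $Q^n$ divides $P$. Comparing degrees and the coefficients of
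$t_1^{2n}$ we obtain $P=Q^n\,b^{2n}$. The coefficient of
$t_0^nt_2^n$ now gives
\begin{equation}\label{fuj}
b^{2n}=\binom{2n}na^n\wedge\bar a^n.
\end{equation}

It remains to identify the two sides of \eqref{fuj}. The function
$\log\kappa$ is harmonic along the punctured lines
$\{z\}\times\C_*X$, so $(dd^c\log\kappa)^{2n}=0$ for $X\neq 0$.
Therefore $\mu$ is carried by $\Sigma$, oriented as a part of
$\partial D$, where it equals
$d^c\log\kappa\wedge(dd^c\log\kappa)^{2n-1}$ (see \cite{D}). By
\eqref{ab}
\begin{equation}\label{mu}
\beta\wedge(d\beta)^{2n-1}=(2\pi i)^{2n}\mu,
\end{equation}
and so, as densities on $M$,
 $$|b^{2n}|=2n\,(2\pi)^{2n}r^{2n-1}dr\,d\mu.$$
Next, $a$ is the pull-back of $\sum ds_j\wedge dz_j$ by the map
 $$\Phi:M\to\Omega\times\C^n,\qquad\Phi(z,X,r)=(z,r\xi).$$
Hence $|a^n\wedge\bar a^n|=(n!)^24^n|\Phi^*d\lambda|$, and
\eqref{fuj} becomes
 $$\frac{r^{2n-1}}{(2n-1)!}\,dr\,d\mu
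   =\frac 1{\pi^{2n}}|\Phi^*d\lambda|.$$

For $s\neq 0$ we have $\Phi(z,X,r)=(z,s)$ precisely when $r=h(z,s)$
and $X$ maximizes $\re\la\cdot,s\ra$ on the convex body
$I_\Omega(z)$. Such an $X$ always exists. It is unique if the
convex function $h(z,\cdot)$ is differentiable at $s$. Thus almost
every point has exactly one preimage, and \eqref{push} follows from
the area formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi\geq 0$ be continuous with compact support in $\Omega$. If
$\Omega$ is regular then \eqref{push} with
$g(z,s)=\chi(z)e^{-h(z,s)}$ gives
\begin{equation}\label{chi}
\int\chi(z)\,d\mu=\int_\Omega\chi H_\Omega\,d\lambda,
\end{equation}
because $h(z,r\xi)=r$.

In general apply \eqref{chi} to $\Omega^j$. The measures $\mu^j$
converge weakly to $\mu$, by continuity of the Monge-Amp\`ere
operator along decreasing sequences \cite{BT}. Over the support of
$\chi$ they are all carried by the compact set where
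$\kappa\leq 1$. Since also $H_{\Omega^j}\downarrow H_\Omega$, we
can pass to the limit in \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonpsh}]
Recall that
 $$\log A_\Omega(w,Y)=\varlimsup_{\zeta\to 0}
   \big(G_w(w+\zeta Y)-\log|\zeta|\big),$$
where $G_w$ is the pluricomplex Green function with pole at $w$.
Take $Y=(2,1/\sqrt 5)$. The maximum of $t^4(1+t^2)^{-5/2}$ is
attained at $t=2$, so the monomial $g=5^{5/2}z_1^4z_2^5/16$
satisfies $|g|<1$ in $\Omega$. Therefore $G_0\geq\frac 19\log|g|$.
Since $g(\zeta Y)=\zeta^9$, we get $A_\Omega(0,Y)\geq 1$.

For $|a|=1/2$ and $c=8/5$ set
 $$\varphi(\zeta)=\left(\frac{a+c\zeta}{1-\bar ac\zeta},\,
   \frac{\zeta(1-\bar ac\zeta)}{\sqrt 5}\right).$$
Then $\varphi(0)=(a,0)$ and $\varphi'(0)=Y$. On $\bar\Delta$ we
have $|\varphi_1|\leq 21/2$ and
 $$|\varphi_2|^2(1+|\varphi_1|^2)
   =\frac{|\zeta|^2}5(1+|a|^2)(1+c^2|\zeta|^2)\leq\frac{89}{100}.$$
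So $\varphi$ maps $R\Delta$ into $\Omega$ for some $R>1$
independent of $a$, and $A_\Omega((a,0),Y)\leq 1/R$. The function
$a\mapsto\log A_\Omega((a,0),Y)$ thus violates the maximum
principle on the disk $|a|\leq 1/2$.
\end{proof}

\section{The Reproducing Kernel\label{s2}}

We will apply the Cauchy-Fantappi\`e formula \cite{Le} to the
convex domain $D$. We need it in the following form. Let
$U\subset\C^N$ be a convex domain, $W\in U$, and let $S$ be a
sphere in $\C^N$. Assume that $Z:S\to U$ and $\nu:S\to\C^N$ are
Lipschitz, that $\re\la Z-W,\nu\ra>0$, and that $Z$ has degree one
around $W$. Then for $F\in\mathcal O(U)$
\begin{equation}\label{cf}
F(W)=\frac 1{(2\pi i)^N}\int_SF(Z)\,
  \frac{\big(\sum\nu_j\,dZ_j\big)\wedge
  \big(\sum d\nu_j\wedge dZ_j\big)^{N-1}}{\la Z-W,\nu\ra^N}.
\end{equation}
The Lipschitz case follows from the smooth one by regularization,
since the derivatives then converge boundedly almost everywhere.

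\begin{proof}[Proof of Theorem \ref{rep}]
Denote the exponent in the definition of $B_\tau$ by $-E$, that is
 $$E(z,s)=h(z,s)+2\tau\la w-z,h_z(z,s)\ra.$$
As $h$ is concave in $z$ and nonnegative,
\begin{equation}\label{conc}
\re E(z,s)\geq h\big(z+\tau(w-z),s\big)\geq\tau h(w,s).
\end{equation}
This proves \eqref{size} and shows that $B_\tau$ is holomorphic in
$w$.

To prove \eqref{repr}, assume first that $\Omega$ is regular and
$f$ is holomorphic near $\bar\Omega$. We claim that
\begin{equation}\label{bd}
\partial D=\Sigma\cup(\partial\Omega\times\{0\}).
\end{equation}
Indeed, let $(z,X)\in\bar D$ with $z\in\partial\Omega$. Montel's
theorem gives a holomorphic $\varphi:\Delta\to\bar\Omega$ with
$\varphi(0)=z$ and $\varphi'(0)=X$. It is constant by strong
convexity, so $X=0$.

Take $N=2n$, $W=(w,0)$, $F(z,X)=f(z)$, and a sphere $S$ enclosing
$\bar D$. For $y\in S$ let $Z(y)=(z,X)$ be the nearest point of
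$\bar D$, and write
 $$\overline{y-Z(y)}=(\nu',\nu'')\in\C^n\times\C^n,\qquad
   \nu=(\tau\nu',\nu'').$$
These maps are Lipschitz. The segment from $y$ to $Z(y)$ avoids
$W$, so $Z$ has degree one around $W$. Moreover
 $$\re\la Z-W,\nu\ra=\tau\re\la Z-W,(\nu',\nu'')\ra
   +(1-\tau)\re\la X,\nu''\ra>0,$$
because $y-Z(y)$ is an outer normal to $D$ at $Z$, while $W\in D$
and $(z,0)\in\bar D$. Thus \eqref{cf} applies.

The numerator in \eqref{cf} is a multiple of
$dZ_1\wedge\dots\wedge dZ_N$. The differential of a Lipschitz map
vanishes almost everywhere on its zero set, so the part of $S$
where $X=0$ does not contribute. By \eqref{bd} the rest of $S$ is
mapped by $Z$ onto $\Sigma$. This map is an orientation preserving
diffeomorphism, whose inverse is obtained by following the outer
normal rays. On this part $(\nu',\nu'')$ is a positive multiple of
$(\eta,\xi)$.

The integrand in \eqref{cf} does not change when $\nu$ is
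multiplied by a positive function. Multiplying $n$ of the
components of $\nu$ by $\tau$ multiplies the numerator by $\tau^n$.
Using \eqref{mu} we get
\begin{equation}\label{sig}
f(w)=\tau^n\int_\Sigma\frac{f(z)}{L^{2n}}\,d\mu,\qquad
  L=1+\tau\la z-w,\eta\ra.
\end{equation}
Since $\re\la Z-W,\nu\ra$ has a positive minimum on $S$, we also
have $\re L>0$ and $\int_\Sigma(\re L)^{-2n}d\mu<\infty$. We can
therefore write \eqref{sig} as the absolutely convergent integral
\begin{equation}\label{sig2}
f(w)=\tau^n\int_\Sigma\int_0^\infty f(z)\,e^{-rL}
  \frac{r^{2n-1}}{(2n-1)!}\,dr\,d\mu.
\end{equation}

The tangent hyperplane to $\Sigma$ at $(z,X)$ supports $D$. This
means that
 $$h(z',r\xi)\leq r-\re\la z'-z,r\eta\ra,\qquad z'\in\Omega,$$
with equality for $z'=z$. Whenever $h(\cdot,r\xi)$ is
differentiable at $z$ it follows that $2h_z(z,r\xi)=-r\eta$, and so
$rL=E(z,r\xi)$. By Proposition \ref{key} this holds almost
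everywhere with respect to $dr\,d\mu$. The same proposition now
turns \eqref{sig2} into
\begin{equation}\label{full}
f(w)=\frac{\tau^n}{\pi^{2n}}\int_{\Omega\times\C^n}
  f(z)\,e^{-E(z,s)}\,d\lambda,
\end{equation}
which is \eqref{repr}.

For general $\Omega$ and integrable $f$ we apply \eqref{full} to
$\Omega^j$, where we may assume that $w\in\Omega^1$. The concave
functions $h^j(\cdot,s)$ converge to $h(\cdot,s)$, so their
gradients converge wherever the limit is differentiable. By
\eqref{conc} the integrands are dominated by
$|f(z)|e^{-\tau h^1(w,s)}$. Hence \eqref{full} holds for $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $f\in\mathcal O(\Omega)$ be square integrable. Theorem
\ref{rep} with $\tau=1$, applied to $f^2$, gives
 $$|f(w)|^2\leq H_\Omega(w)\int_\Omega|f|^2d\lambda,$$
that is $K_\Omega\leq H_\Omega$. The second estimate is the
Blaschke-Santal\'o inequality
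$\lambda(I)\lambda(I^\circ)\leq(\pi^n/n!)^2$, and the third one is
\eqref{bz}. Both are equalities at the center of the ball, and so
everywhere in the ball by invariance.
\end{proof}

\section{Volume Products of Indicatrices\label{s3}}

\begin{proof}[Proof of Theorem \ref{growth}]
Apply Theorem \ref{rep} with $f=1$ and $\tau=1-r$:
 $$1\leq(1-r)^n\int_\Omega H_\Omega\big(w+r(z-w)\big)\,d\lambda(z)
   =\frac{(1-r)^n}{r^{2n}}\int_{\Omega_r}H_\Omega\,d\lambda.$$
This is \eqref{gr}. If $\Omega$ is balanced with respect to $w$
then its Bergman space has an orthonormal basis consisting of
homogeneous polynomials in $z-w$. Therefore
 $$\int_{\Omega_r}K_\Omega\,d\lambda
   =\sum_{k=0}^\infty\binom{n+k-1}kr^{2n+2k}
   =\frac{r^{2n}}{(1-r^2)^n},$$
and \eqref{mean} follows from \eqref{gr} and \eqref{bz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Write $z=x+iu$. The function $h$ is independent of $u$ and
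homogeneous of degree one in $x$. Set $y=\nabla_xh(x,s)$, so that
$2h_z=y$ and $h=\la x,y\ra$. For $\tau=1/2$ and $w=2v$ the exponent
in \eqref{full} is
 $$E=\la v,y\ra+\tfrac 12\la x-iu,y\ra.$$

Let $C^*$ be the interior of the dual cone. For
$g\in C_0^\infty(C^*)$ with $0\leq g\leq 1$ define
 $$f(z)=\int_{C^*}e^{-\la z,t\ra/2}g(t)\,dt.$$
Integration by parts gives $|f(z)|\leq C_ke^{-c|x|}(1+|u|)^{-k}$
for some $c>0$ and every $k$, so $f$ is integrable on $\Omega$. By
Fourier inversion
 $$\int_{\R^n}f(x+iu)\,e^{i\la u,y\ra/2}du
   =(4\pi)^ng(y)\,e^{-\la x,y\ra/2}.$$
Integrating first with respect to $u$ in \eqref{full} we obtain
 $$\int_{C^*}e^{-\la v,t\ra}g(t)\,dt
   =\Big(\frac 2\pi\Big)^n\int_C\int_{\C^n}
   g(y)\,e^{-\la x+v,y\ra}d\lambda(s)\,dx.$$
By concavity $\la x+v,y\ra\geq h(x+v,s)$. Letting $g$ increase to 1
on $C^*$ we get
\begin{equation}\label{c1}
\int_{C^*}e^{-\la v,t\ra}dt\leq(2\pi)^n\int_{v+C}H_\Omega(x)\,dx.
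\end{equation}

On the other hand, by \cite{Ko}
 $$K_\Omega(x)=\frac 1{(4\pi)^n}\int_{C^*}e^{-\la x,t\ra}
   \left(\int_Ce^{-\la x',t\ra}dx'\right)^{-1}dt,$$
and hence
 $$\int_{v+C}K_\Omega(x)\,dx
   =\frac 1{(4\pi)^n}\int_{C^*}e^{-\la v,t\ra}dt.$$
Together with \eqref{c1} this gives the first inequality, and the
second one follows from \eqref{bz}. If $C$ is simplicial then
$\Omega$ is biholomorphic to the polydisk, where
$H_\Omega=2^nK_\Omega=2^n/\lambda(I_\Omega)$.
\end{proof}

Finally, we indicate what separates these results from Conjecture
\ref{mahler}. For bounded balanced $\Omega$, formula \eqref{full}
with $f=1$, $w=0$ and $\tau=1/2$ reads
 $$\int_{\Omega\times\C^n}e^{-h+\la z,h_z\ra}d\lambda=(2\pi^2)^n,$$
whereas
 $$\int_{\Omega\times\C^n}e^{-h(0,s)}d\lambda
   =(2n)!\,\lambda(\Omega)\lambda(\Omega^\circ).$$
Suppose that $t\mapsto h(\sqrt t\,z,s)$ is concave on $[0,1]$ for
all $z$ and $s$. Then $h-\la z,h_z\ra\geq h(0,s)$, and Conjecture
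\ref{mahler} holds for $\Omega$. For the polydisk this function is
affine. The condition fails, however, for $\{|z_1|+|z_2|<1\}$: the
description of its indicatrix in \cite{BZ1} gives
$h((b,0),(0,1))=1-b$ for $0<b<1$.

\end{document}
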